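# Koszul duality and projective dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R=S/I$ be a commutative Koszul algebra defined by $g$ quadrics over a field of characteristic zero. Avramov, Conca and Iyengar [ACI10] ask whether $\operatorname{pd}_SR\le g$. The general published bounds known to us are exponential in $g$. We prove that $\operatorname{pd}_SR\le 2g$ for every reduced Koszul algebra. The same holds if $R$ has at most one nilpotent linear form up to scalars, or if the quadrics are algebraically independent. In all these cases the $i$-th Betti number is at most $\binom{3g}{i}$. The proof attaches Clifford modules to a general element of the Koszul dual Lie superalgebra, and uses them to find a large linear subspace in the zero locus of $I$.

We obtain the sharp bound $g$ only under further assumptions, for instance when the Tor algebra is generated in degrees at most two. The full question remains open.

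## 1. The basic construction

### 1.1

We begin with the Lie superalgebra of a commutative Koszul algebra. The facts in Sections 1.1 and 1.2 are standard, see [Av98] and [PP05].

The ground field $\Bbbk$ has characteristic zero. Our hypotheses and conclusions do not change under field extension, so we take $\Bbbk$ algebraically closed and uncountable.

Let $V$ be a vector space of dimension $n$, and let $S=\operatorname{Sym}(V^*)$. Let $I\subset S$ be generated by a $g$-dimensional space of quadrics $I_2$. Unless stated otherwise, $R=S/I$ is *Koszul*, that is, $\Bbbk$ has a linear free resolution over $R$.

The algebra $\operatorname{Ext}_R(\Bbbk,\Bbbk)$ is then the enveloping algebra $\mathcal U(L)$ of a graded Lie superalgebra $L=\bigoplus_{j\ge1}L_j$. The space $L_j$ is finite-dimensional and has parity $j$, and $L$ is generated by $L_1=V$. We have $L_2=I_2^*$, with
$$\langle q,[v,w]\rangle=q(v+w)-q(v)-q(w)=(\partial_vq)(w)\qquad(q\in I_2,\ v,w\in V).\tag{1}$$

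For $v\in V$ put $v^2=\frac12[v,v]$. By (1), the zero locus of $I$ is $\{v: v^2=0\}$, and $\dim[w,V]$ is the rank of the Jacobian matrix of the quadrics at $w$. We write $a^kb$ for $(\operatorname{ad}a)^kb$. The two notations agree, since $\operatorname{ad}(v^2)=(\operatorname{ad}v)^2$.

### 1.2 The explicit resolution

Let $\mathcal C$ be the Chevalley–Eilenberg cochain algebra of $L$. It is the free graded commutative algebra on the spaces $X_j=L_{j+1}^*$, $j\ge0$. We give $X_j$ homological degree $j$ and internal degree $j+1$, so that $\mathcal C_0=S$. The differential $d$ is dual to the bracket, hence is quadratic in the generators. On $X_1=I_2$ it is the inclusion into $S$.

Koszul duality, $\operatorname{Ext}_{\mathcal U(L)}(\Bbbk,\Bbbk)=R$, says that
$$H_0(\mathcal C)=R,\qquad H_i(\mathcal C)=0\quad(i>0).\tag{2}$$
Thus $\mathcal C$ is an $S$-free resolution of $R$. In particular, $d$ identifies $X_2$ with the space of linear syzygies $\ker(V^*\otimes I_2\to S_3)$.

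The complex $\mathcal C\otimes_S\Bbbk$ is the cochain algebra of $L_{\ge2}$, and therefore
$$\operatorname{Ext}_{\mathcal U(L_{\ge2})}(\Bbbk,\Bbbk)\simeq\operatorname{Tor}^S(R,\Bbbk).\tag{3}$$

### 1.3 Squares of odd elements

The finiteness of (3) restricts the nilpotent elements of $L$. Restrictions of this kind go back to [FHJLT88]. We need only a simple one.

**Lemma.** *Let $z\in L_2$, $v\in V$ and $k\ge1$. If $z^kv\ne0$ and $z^{k+1}v=0$, then $z^{2k}[v,v]\ne0$.*

*Proof.* Put $a=z^kv$. It is an odd element of $L_{\ge2}$, and the Leibniz rule gives $z^{2k}[v,v]=\binom{2k}{k}[a,a]$.

Suppose that $[a,a]=0$. By the Poincaré–Birkhoff–Witt theorem, $\mathcal U(L_{\ge2})$ is free over its subalgebra $\Bbbk[a]/(a^2)$. By (3), the minimal free resolution of $\Bbbk$ over $\mathcal U(L_{\ge2})$ has finite length. Hence $\Bbbk$ has finite projective dimension over $\Bbbk[a]/(a^2)$, which is false. $\square$

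### 1.4 Central elements

Let $I_2'\subset I_2$ be the smallest subspace such that all linear syzygies lie in $V^*\otimes I_2'$. By Section 1.2, it is the annihilator of the space of central elements of $L_2$. Put $g'=\dim I_2'$ and $R'=S/(I_2')$.

The relation between central elements and regular quadrics is known, see [Lö94]. We include the argument.

**Lemma.** *The algebra $R'$ is Koszul, its Lie superalgebra has no nonzero central element of degree $2$, and*
$$\operatorname{pd}_SR\le\operatorname{pd}_SR'+g-g'.$$

*Proof.* Let $0\ne z\in L_2$ be central, and let $\mathcal C'\subset\mathcal C$ be the cochain algebra of $L/\Bbbk z$. Then $\mathcal C$ is obtained from $\mathcal C'$ by adjoining one exterior variable whose differential is a quadric $q$.

By (2) and the long exact sequence, multiplication by $q$ is surjective on $H_i(\mathcal C')$ for $i>0$ and injective on $H_0(\mathcal C')$. The graded Nakayama lemma gives $H_i(\mathcal C')=0$ for $i>0$. Hence $\mathcal U(L/\Bbbk z)$ is Koszul, and so is its dual $H_0(\mathcal C')$. The algebra $R$ is the quotient of $H_0(\mathcal C')$ by the regular element $q$, which adds one to the projective dimension.

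Repeat this for a basis of the central part of $L_2$. No new central elements appear, because $L_3$ does not change. $\square$

### 1.5 Linear subspaces

A subspace $U\subset V$ lies in the zero locus of $I$ exactly when $[U,U]=0$. Along such a subspace the differential of $\mathcal C$ varies linearly. This gives the following estimate.

**Proposition.** *Let $[U,U]=0$, and suppose that $\dim[U,w]\le b$ for every $w\in V$. Then*
$$\operatorname{pd}_SR\le n-\dim U+b.$$

*Proof.* Choose a complement $W$ to $U$ and a basis $u_1,\dots,u_a$ of $U$. Let $t_1,\dots,t_a$ be the dual coordinates, vanishing on $W$. Then $\mathcal C=\Bbbk[t]\otimes\mathcal D$, where $\mathcal D$ is generated by $W^*$ and $X_{\ge1}$.

A term $t_it_j$ could occur only in $d(X_1)$, and it does not, since $I$ vanishes on $U$. Therefore
$$d=d_0+\sum_it_i\theta_i,$$
where $d_0,\theta_1,\dots,\theta_a$ are derivations of $\mathcal D$ of degree $-1$. The equation $d^2=0$ says that they anticommute and have square zero.

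Consider the Koszul complex $\Lambda(\xi_1,\dots,\xi_a)\otimes\mathcal C$ of the elements $t_i$. Its differential is $D=d+\sum t_i\partial_{\xi_i}$. The even operator $\Theta=\sum\xi_i\theta_i$ is nilpotent, commutes with $d_0$ and with each $\theta_i$, and satisfies $[\partial_{\xi_i},\Theta]=\theta_i$. Hence
$$D=e^{-\Theta}\Big(d_0+\sum t_i\partial_{\xi_i}\Big)e^{\Theta}.$$
It follows that $f\mapsto e^{-\Theta}f$ is a quasi-isomorphism from $(\mathcal D,d_0)$ to $\Lambda\otimes\mathcal C$. By (2), the map $\Lambda\otimes\mathcal C\to\Lambda\otimes R$ is also a quasi-isomorphism. So every class in the Koszul homology $H_i(t;R)$ is represented by the image of
$$\frac{(-1)^i}{i!}\,\Theta^if\in\Lambda^iU^*\otimes\Bbbk[W],\qquad\text{for some } f\in\mathcal D_i.\tag{4}$$

For $u=\sum\lambda_iu_i$ put $\theta_u=\sum\lambda_i\theta_i$. Fix $w\in W$, and let $\mathrm{ev}_w\colon\mathcal D\to\Bbbk$ be evaluation at $w$, extended by zero to positive homological degrees. Up to a constant, the value of (4) at $w$ is the alternating form
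$$(v_1,\dots,v_i)\longmapsto\mathrm{ev}_w(\theta_{v_1}\cdots\theta_{v_i}f)$$
on $U$.

Suppose that $[u,w]=0$. We claim that $\mathrm{ev}_w\theta_u=0$. It suffices to check this on generators. The derivation $\theta_u$ kills $W^*$, and it sends $X_{\ge2}$ to positive degrees. For $q\in X_1$ we have $\mathrm{ev}_w\theta_uq=(\partial_uq)(w)=0$ by (1).

Thus the form descends to a quotient of $U$ of dimension at most $b$. For $i>b$ it vanishes at every $w$, so (4) is zero and $H_i(t;R)=0$. Consequently $\operatorname{depth}R\ge a-b$, and the Auslander–Buchsbaum formula gives the result. $\square$

*Example.* The Koszul property is essential here. Take the ideal $(x^2,y^2,xa_1+yb_1,\dots,xa_s+yb_s)$, see [HMMS13]. The element $xy$ lies in the socle of the quotient, so the projective dimension is $2s+2$. For $U=\{x=y=0\}$, the Proposition would give $s+2$.

## 2. Applications to projective dimension

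### 2.1 A lemma on ranks

We use semicontinuity of rank in the following form.

**Lemma.** *Let $A$ be a morphism from a trivial vector bundle to a vector bundle on an open subset of $V$, and suppose that its rank is maximal at $x$. If $A(x)v=0$, then for each $t\in V$ there is $v_1$ such that*
$$A(x+\varepsilon t)(v+\varepsilon v_1)=0\qquad\text{over }\Bbbk[\varepsilon]/(\varepsilon^2).$$

*Proof.* The rank is constant near $x$, so the kernel is a subbundle there. Extend $v$ to a local section of it. $\square$

### 2.2 The question of Avramov, Conca and Iyengar

If $I$ is generated by $g$ quadratic monomials, the Taylor resolution shows that the Betti numbers $\beta_i=\dim\operatorname{Tor}_i^S(R,\Bbbk)$ are at most $\binom gi$. The same then holds when $I$ has a quadratic Gröbner basis. It is asked in [ACI10] whether this is true for all Koszul algebras, and in particular whether $\operatorname{pd}_SR\le g$.

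The answer is positive for $g\le3$ [BHI17], for almost complete intersections [M18], and for $g=4$ [MM21]. In positive characteristic, the bound on projective dimension holds for all $F$-pure rings [DN18]. For arbitrary ideals of $g\ge2$ quadrics there is the bound $2^{g+1}(g-2)+4$ of [AH20].

By Proposition 1.5, a linear bound follows once we find a suitable subspace $U$. We construct it in Sections 2.3–2.6.

The construction has a precedent in projective differential geometry. Clifford modules arise from systems of quadrics with degenerate Jacobian in [La96], and [R09] proves a related divisibility theorem. Equation (5) below is an infinitesimal form of the linearity of the fibres of a Gauss map [GH79]. Here we make no smoothness assumption, and use Lemma 1.3 instead.

### 2.3

Fix $x\in V$ with the following properties:

1. For all $j,k\ge1$, the map $(\operatorname{ad}x)^k$ on $L_j$ has the largest possible rank.
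2. The map $V\to\operatorname{Hom}(V,L_2/[x,V])$ given by the bracket has the largest possible rank, among the points where $\dim[x,V]$ is maximal.
3. If $R$ has nonzero nilpotent linear forms, then one of them does not vanish at $x$.

These are countably many nonempty Zariski open conditions, so such an $x$ exists. Put
$$y=x^2,\qquad E=[x,V],\qquad r=\dim E,\qquad C=\{c\in V:[x,c]=0\}.$$
Then $\dim C=n-r$. By the Jacobian criterion, $r$ is the transcendence degree of $\Bbbk[I_2]$.

Let $\mathfrak h\subset L$ consist of the elements killed by a power of $\operatorname{ad}x$. It is the generalized kernel of the even derivation $\operatorname{ad}y$, so it is a graded subalgebra. It contains $x$, and $x$ acts injectively on $L/\mathfrak h$. The next argument is the usual one for Cartan subalgebras.

**Lemma.** *Each $h\in\mathfrak h_1$ acts locally nilpotently on $\mathfrak h$.*

*Proof.* Fix $j$, and choose $k$ such that $\mathfrak h_j$ is the kernel of $(\operatorname{ad}x)^k$ on $L_j$. The operator $\operatorname{ad}(x+sh)^k$ preserves $\mathfrak h$. It is injective on $L_j/\mathfrak h_j$ for $s=0$, hence for almost all $s\in\Bbbk$.

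For these $s$ its kernel on $L_j$ lies in $\mathfrak h_j$. By property 1 this kernel has dimension at least $\dim\mathfrak h_j$, so it equals $\mathfrak h_j$. Thus $(x+sh)^k\mathfrak h_j=0$ identically in $s$. The coefficient of $s^k$ gives $h^k\mathfrak h_j=0$. $\square$

### 2.4

Define
$$B=\{v\in V:[v,V]\subset E\},\qquad K=B\cap\mathfrak h_1,\qquad Z=[K,K].$$
Clearly $x\in K$.

**Lemma.** *We have $C\subset K$, $Z=[x,K]$ and $[Z,K]=0$. In particular, $n-\dim K=r-\dim Z$.*

*Proof.* Let $c\in C$ and $t\in V$. Lemma 2.1 gives $c_1$ with $[x+\varepsilon t,c+\varepsilon c_1]=0$. Hence $[t,c]=-[x,c_1]\in E$. So $C\subset B$, and therefore $C\subset K$.

Next we show that
$$[B,B]=[x,B].\tag{5}$$
Let $v,v'\in B$ and write $[v,v']=[x,m]$. The vector $m\in V$ is determined modulo $C\subset B$. Apply Lemma 2.1 to $v$ and the map in property 2. For each $t\in V$ we get
$$[v+\varepsilon v_1,v']=[x+\varepsilon t,m'+\varepsilon m_1]$$
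with some $v_1,m_1\in V$ and $m'\in m+C$. The coefficient of $\varepsilon$ gives
$$[t,m']=[v_1,v']-[x,m_1]\in E.$$
Thus $[t,m]\in E$ for all $t$, so $m\in B$. This proves (5).

If $v,v'\in K$, then $[x,m]\in\mathfrak h$, and so $m\in\mathfrak h$. Hence $Z=[x,K]$, and $K/C\simeq Z$.

It follows that $[h,K]=Z$ for all $h$ in a dense open subset of $K$. Take such an $h$ and put $z=h^2$. By Lemma 2.3, there is a least $k\ge0$ with $z^{k+1}K=0$. Since $z$ commutes with $h$,
$$z^{k+1}[K,K]=[h,z^{k+1}K]=0.$$
If $k\ge1$, then $2k\ge k+1$, and this contradicts Lemma 1.3. So $[h^2,K]=0$. By density this holds for all $h\in K$, and the squares span $Z$. $\square$

### 2.5

Put $T=V/\mathfrak h_1$ and $\tau=\dim T$. We regard $T$ as the degree one part of the $\mathfrak h$-module $L/\mathfrak h$, and consider
$$P=T\oplus xT\oplus x^2T\oplus\cdots\subset L/\mathfrak h.$$
Since $x$ acts injectively, $P$ is the free $\Bbbk[y]$-module on $T\oplus xT$.

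The space $P$ is stable under $K$. Indeed, let $h\in K$. The definition of $B$ gives $hT\subset xT$. Since $[y,h]=0$, Lemma 2.1 applied to $(\operatorname{ad}x)^2$ gives, for each $t\in V$,
$$[\,y+\varepsilon[x,t],\,h+\varepsilon h_1\,]=0.$$
Hence $[h,[x,t]]=[y,h_1]$, and so $h(xT)\subset yT$. As $h$ commutes with $y$, these two inclusions give $hP\subset P$.

We obtain a finite-dimensional supermodule
$$\overline P=P/(y-1)P\simeq T\oplus xT$$
over the Lie superalgebra $K\oplus Z$, in which $Z$ is central. Decompose $\overline P$ into generalized eigenspaces of $Z$. Among the eigenvalues $\chi\in Z^*$ which occur, choose a basis $\chi_1,\dots,\chi_s$ of their span. Then
$$s\le\dim Z.\tag{6}$$

For each $j$ choose a simple quotient supermodule $\Sigma_j=\Sigma_j^+\oplus\Sigma_j^-$ of the generalized $\chi_j$-eigenspace. Here $\Sigma_j^+$ is the image of $T$, and $\Sigma_j^-$ is the image of $xT$. They have the same dimension $d_j$, since $x$ acts invertibly. The eigenvalues are distinct, so the map
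$$xT\longrightarrow\Sigma_1^-\oplus\cdots\oplus\Sigma_s^-\tag{7}$$
is surjective.

**Lemma.** *For each $j$ there is a subspace $U_j\subset K$ such that $\chi_j(u^2)=0$ for all $u\in U_j$, and*
$$\operatorname{codim}_KU_j+\dim(U_j\sigma)\le d_j+1\qquad\text{for all }\sigma\in\Sigma_j^+.$$

*Proof.* By simplicity, $Z$ acts on $\Sigma_j$ through $\chi_j$. So $\Sigma_j$ is a simple supermodule over the Clifford algebra of the quadratic form $Q(h)=\chi_j(h^2)$ on $K$. The radical of $Q$ generates a nilpotent ideal, and therefore acts by zero.

Let $m$ be the rank of $Q$. It is positive, since $Q(x)=1$. The classification of simple Clifford supermodules gives
$$d_j=2^{\lceil m/2\rceil-1}.$$
Unless $m=4$ or $m=6$, we have $m\le d_j+1$, and we take $U_j$ to be the radical.

Let $m=4$ or $m=6$. Write $K/\operatorname{rad}Q=F\oplus F^*$ with $F$ and $F^*$ isotropic. Then $\Sigma_j\simeq\Lambda F$, where $F$ acts by exterior multiplication and $F^*$ by contraction. Exchanging one basis vector of $F$ with its dual reverses the parity. So we may arrange that $\Sigma_j^+$ is whichever half of $\Lambda F$ we prefer.

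For $m=4$, let $\Sigma_j^+=\Lambda^1F$ and let $U_j$ be the preimage of $F$. Then $U_j\sigma\subset\Lambda^2F$, and the sum in question is at most $2+1=d_j+1$.

For $m=6$, let $\Sigma_j^+=\Lambda^0F\oplus\Lambda^2F$ and let $U_j$ be the preimage of $F^*$. A bivector in a three-dimensional space has rank at most $2$, so the sum is at most $3+2=d_j+1$. $\square$

### 2.6

Put $U=U_1\cap\dots\cap U_s$, with $U=K$ if $s=0$.

So far $R$ has been an arbitrary Koszul algebra. To show that $U$ lies in the zero locus of $I$, we need one of the following conditions:

**(a)** the linear forms which are nilpotent in $R$ span a space of dimension at most one;

**(b)** a basis of $I_2$ is algebraically independent.

Condition (a) holds for every reduced $R$. Condition (b) holds for every ideal of linear type.

**Lemma.** *Suppose that (a) or (b) holds, and that $L_2$ has no nonzero central element. Then $[U,U]=0$.*

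*Proof.* Let $u\in U$ and $z=u^2$. Every eigenvalue of $Z$ on $\overline P$ is a linear combination of the $\chi_j$, so it vanishes on $z$. Thus $z$ is nilpotent on $\overline P$.

Each graded component of $P$ embeds in $\overline P$, so a power of $z$ kills $T$. In other words, $z^NV\subset\mathfrak h$ for some $N$. By Lemma 2.3, a further power of $z$ kills $z^NV$.

Let $k\ge0$ be least with $z^{k+1}V=0$, and suppose that $k\ge1$. Consider the nonzero linear map
$$\varphi\colon V\to L_{2k+1},\qquad\varphi(v)=z^kv.$$
By Lemma 2.4, $z$ commutes with $x$, so $\varphi(x)=0$.

Assume (a). By Lemma 1.3, $\varphi$ vanishes at every $v$ with $v^2=0$. By the Nullstellensatz, the coordinates of $\varphi$ are nilpotent linear forms. They vanish at $x$, so they are zero by (a) and property 3. This is a contradiction.

Assume (b). Then $L_2=[x,V]$, so $z^{2k}L_2=[x,z^{2k}V]=0$. This contradicts Lemma 1.3.

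Hence $k=0$. Since $V$ generates $L$, the element $z$ is central, and so $z=0$. $\square$

### 2.7

Recall from Section 1.4 the space $I_2'$ of quadrics which occur in linear syzygies, and its dimension $g'$. Let $r'\le g'$ be the transcendence degree of $\Bbbk[I_2']$.

**Theorem.** *Let $R=S/I$ be a Koszul algebra defined by $g$ quadrics over a field of characteristic zero. Suppose that (a) or (b) holds, for example that $R$ is reduced. Then*
$$\operatorname{pd}_SR\le 2r'+g-g'\le 2g.$$
*In particular, $\operatorname{pd}_SR\le g$ if $2r'\le g'$.*

*Proof.* Conditions (a) and (b) pass from $R$ to $R'$. By Lemma 1.4, it suffices to prove $\operatorname{pd}_SR\le2r$ when $L_2$ has no nonzero central element. In that case $[U,U]=0$ by Lemma 2.6, and Proposition 1.5 applies to $U$.

Put $c_j=\operatorname{codim}_KU_j$. By Lemma 2.4,
$$n-\dim U\le r-\dim Z+\sum_jc_j.\tag{8}$$

Let $w\in V$, and let $\sigma_j$ be its image in $\Sigma_j^+$. Since $U\subset B$, we have $[U,w]\subset E$. The composition of $E\to xT$ with (7) is surjective, so its kernel has dimension $r-\sum d_j$. It maps $[U,w]$ into $\bigoplus_jU_j\sigma_j$. Lemma 2.5 now gives
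$$\dim[U,w]\le r-\sum_jd_j+\sum_j(d_j+1-c_j)=r+s-\sum_jc_j.\tag{9}$$

Adding (8) and (9), and using (6), we get
$$\operatorname{pd}_SR\le2r+s-\dim Z\le2r.\qquad\square$$

*Remark.* The argument loses a factor of two against the bound asked for in [ACI10]. It also leaves out the algebras which have both two independent nilpotent linear forms and algebraically dependent equations. For them, Lemma 2.6 is the only step which we cannot prove.

### 2.8 An estimate for the Betti numbers

We pass from projective dimension to Betti numbers by representing Koszul homology through the differentials of the equations. This device is due to Herzog [H92].

**Corollary.** *Under the assumptions of Theorem 2.7, $\beta_i\le\binom{3g}{i}$ for all $i$.*

*Proof.* Factor out a maximal regular sequence of linear forms. This preserves the Betti numbers and the Koszul property [BF85]. Now $n=\operatorname{pd}_SR\le2g$, so it suffices to prove $\beta_i\le\binom{n+g}{i}$ for an arbitrary Koszul algebra.

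Let $x_1,\dots,x_n$ be coordinates on $V$. On $\Lambda(\xi_1,\dots,\xi_n)\otimes\mathcal C$ consider
$$D=d+\sum x_i\partial_{\xi_i},\qquad\delta=\sum\xi_i\partial_{x_i},\qquad\Pi=[D,\delta].$$
Give $x_i$ and $\xi_i$ weight one, and $X_{\ge1}$ weight zero. Then $\Pi$ is the sum of the weight operator and the derivation $[d,\delta]$. This derivation kills $x_i$ and $\xi_i$. It sends the generator of $X_1$ corresponding to a quadric $q$ to $\delta q$, and it sends $X_j$ into $\sum_i\xi_iX_{j-1}$ for $j\ge2$. In particular, it strictly raises the weight.

Let $\mathcal G$ be the subalgebra generated by $X_{\ge1}$, the $\xi_i$, and the $\delta q$ for $q\in I_2$. It is graded by weight, is stable under $\Pi$, and contains the whole part of weight zero. In each internal degree the complex is finite-dimensional and $\Pi$ is triangular. So the generalized kernel of $\Pi$ has the same dimension on $\mathcal G$ as on the whole complex, and hence lies in $\mathcal G$.

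Since $\Pi$ is null-homotopic, its other generalized eigenspaces are acyclic. Thus every homology class has a representative in $\mathcal G$. The image of $\mathcal G$ in the Koszul complex $\Lambda\otimes R$ is generated by $n+g$ odd elements of homological degree one. Its part of degree $i$ has dimension at most $\binom{n+g}{i}$. $\square$

### 2.9 A case of the sharp bound

In the last statement $R$ need not be Koszul. It is related to the theorem of Bruns [Br93] that products of elements of $\operatorname{Tor}_1$ vanish in degrees above the codimension.

**Proposition.** *Let $I\subset S$ be a homogeneous ideal with $g$ minimal generators, all of degree at least two. If the algebra $\operatorname{Tor}^S(S/I,\Bbbk)$ is generated in homological degrees at most $2$, then $\operatorname{pd}_SS/I\le g$.*

*Proof.* Factoring out a regular linear form does not change the Tor algebra. So we may assume that $\operatorname{pd}_SS/I=n$. Suppose that $n>g$.

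Choose a free commutative dg algebra resolution $\mathcal F$ of $S/I$ over $S$ with $\mathcal F_1=\bigoplus_{i=1}^gSe_i$, where the $q_i=de_i$ are minimal generators of $I$. The space $\operatorname{Tor}_n$ is nonzero. By the hypothesis and polarization, after renumbering it contains a nonzero class
$$e_1\cdots e_a\,\zeta^b,\qquad\zeta\in\operatorname{Tor}_2,\quad a+2b=n.$$
Lift $\zeta$ to $\tilde\zeta\in\mathcal F_2$. Then $d\tilde\zeta=\sum l_ie_i$, with all $l_i$ in the irrelevant ideal $\mathfrak m$.

By Krull's theorem, the $g$ elements $q_1,\dots,q_a,l_{a+1},\dots,l_g$ lie in a prime $\mathfrak p\subset S_{\mathfrak m}$ such that $A=S_{\mathfrak m}/\mathfrak p$ has dimension one. The element $e_1\cdots e_a\tilde\zeta^b$ is a cycle in $\mathcal F\otimes_SA$.

The ring $A$ has depth one, so $\operatorname{Tor}_n^S(S/I,A)=0$, and this cycle is a boundary. Its image in $\mathcal F\otimes_S\Bbbk$ is then a boundary too, which is a contradiction. $\square$
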